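\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Bundle}{Bundle}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\supp}{supp}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\re}{\mathrm{re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
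\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\title[Equivariant principal bundles over proper spaces]
{Classifying spaces for equivariant principal bundles over proper spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify $\Gamma$-equivariant principal $G$-bundles over proper $\Gamma$-spaces. The
topological group $\Gamma$ is arbitrary, and $G$ is any group which is locally compact, or
finite-dimensional, or whose identity component is a pro-Lie group or a Banach Lie group.
Partitions of unity take the place of a $CW$-structure on the base, and equivariant local
triviality is not assumed. This extends a theorem of L\"uck and Uribe. For locally compact
$G$ and $\Gamma$-$CW$-complexes with arbitrary isotropy groups, we replace their
Condition~(H) by a single condition on paths of homomorphisms.
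\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma$ and $G$ be topological groups. A $\Gamma$-equivariant principal $G$-bundle
assigns to each point of its total space a \emph{local representation}
$\alpha\colon H\to G$ of an isotropy group $H$ of the base. L\"uck and
Uribe~\cite[Section~11]{LU} construct a classifying space for the bundles over
$\Gamma$-$CW$-complexes whose local representations lie in a family $\calr$. They assume
\emph{Condition (H)}, which makes four demands on each $(H,\alpha)\in\calr$. The path
component of $\alpha$ in $\hom(H,G)$ must lie in the conjugacy class of $\alpha$, the two
projections $G\to G/C_G(\alpha)$ and $\Gamma\to\Gamma/H$ must have local sections, and
$G/C_G(\alpha)\to\hom(H,G)$ must be an embedding. Here $C_G(\alpha)$ is the centralizer.
They verify these demands for compact $H$ when $G$ is
\[
\text{locally compact, second countable, finite-dimensional and almost connected},
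\]
and $\Gamma$ either has the first three of these properties or is completely regular with
all compact subgroups Lie~\cite[Theorem~6.3]{LU}. They also treat finite $H$ and the
projective unitary group in the norm topology~\cite[Section~15]{LU}.

For proper actions we remove Condition~(H), the hypotheses on $\Gamma$, and the
$CW$-structure. We only ask that $G$ satisfy \emph{Condition (L)} of
Definition~\ref{def:L}. It holds for all locally compact groups, all closed subgroups of
products of locally compact groups, all groups of finite covering dimension, and all Banach
Lie groups. Our main result, Theorem~\ref{the:main}, gives a bijection
\[
\bigl[X,\map(\Gamma,EG)/G\bigr]^{\Gamma}\xrightarrow{\ \cong\ }\Bundle^{\num}_{\Gamma,G}(X)
\]
for every numerably proper $\Gamma$-space $X$, as well as a version with prescribed local
representations. The target consists of the isomorphism classes of equivariant bundles whose
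underlying \emph{non-equivariant} bundle is numerable. For example, if $\Gamma$ is compact,
$G$ is locally compact and $X$ is paracompact, then all $\Gamma$-equivariant principal
$G$-bundles over $X$ are classified. Theorem~\ref{the:proper_CW} is the corresponding
statement for the $CW$-model of~\cite{LU}.

The result is sharp in several respects. Of the four hypotheses on $G$ displayed above,
local compactness alone suffices, and so does finite dimension alone. The other two together
do not (Example~\ref{exa:Polish}). For discrete $\Gamma$, the numerably proper spaces are
exactly those over which the classification holds for all $G$ with Condition~(L)
(Proposition~\ref{pro:proper_necessary}). We do not claim that Condition~(L) is necessary.

We treat non-compact isotropy groups only over $\Gamma$-$CW$-complexes. For locally compact
$G$, a classifying space exists as soon as local representations joined by a path are
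conjugate under the identity component $G^0$. The converse holds if the maps
$\Gamma\to\Gamma/H$ have local sections (Theorem~\ref{the:noncompact}). If $G$ is also
$\sigma$-compact, the first of the four demands of Condition~(H) is enough.

The classical theory~\cite{tD87,La,LM} rests on equivariant local triviality, which is
either assumed or deduced for compact Lie groups. It fails in our setting, already for
$\Gamma=G=\IZ_p$ (Example~\ref{exa:padic}). Universal bundles built from mapping spaces
appear in~\cite{GMM,May,MS}, and our model is a simple variant of these. Sati and
Schreiber~\cite{SS} prove classification theorems for structure groups with truncated
homotopy type. Lee and Wu~\cite{LW} show that homomorphisms from a compact group $H$ to a
locally compact group $G$ are conjugate if they lie in one component of $\hom(H,G)$.
Espinoza and Uribe~\cite{EU} propose, for the projective unitary group in the strong
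topology, to replace local sections of the conjugation map by lifts over finite-dimensional
parameter spaces. Section~\ref{sec:CW} combines that idea with the cellular argument
of~\cite{LU}.

The main new ingredient is Theorem~\ref{the:vanishing}, a vanishing theorem for cocycles of
compact groups with values in path groups. It implies homotopy invariance. For Lie groups
its proof uses the centre of mass of Grove, Karcher and Ruh~\cite{GK,GKR}. Approximation by
Lie quotients does not give the general case, because $G^0$ need not have small subgroups
with Lie quotient which are normal in $G$. An example is $(S^1)^{\IZ}\rtimes\IZ$. We use
instead a characteristic filtration, taken from the structure theory of Hofmann and
Morris~\cite{HM}.

Spaces, including $\Gamma$, are compactly generated and weakly Hausdorff. Subgroups are
closed unless we say otherwise, compact groups are Hausdorff, and $I=[0,1]$. The group $G$ is
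a Hausdorff topological group in the classical sense, and it acts on spaces through its
compactly generated refinement. The auxiliary groups and function spaces of
Sections~\ref{sec:L}--\ref{sec:proLie}, and the space $Y$ of Section~\ref{sec:noncompact},
keep their classical topologies. This does not affect the continuity of maps into them from
compactly generated spaces.

\tableofcontents


\section{Equivariant principal bundles and proper spaces}

\begin{definition}[Equivariant principal bundle]
A \emph{$\Gamma$-equivariant principal $G$-bundle}, or briefly a \emph{bundle}, is a
$\Gamma$-map $p\colon E\to X$ of left $\Gamma$-spaces which is a locally trivial principal
$G$-bundle, for a right $G$-action on $E$ commuting with $\Gamma$. It is \emph{numerable} if
$X$ has a locally finite partition of unity whose supports lie in open sets over which $p$
is a trivial $G$-bundle.
\end{definition}

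Neither the functions nor the open sets have to be $\Gamma$-invariant. So every bundle over
a paracompact space is numerable. We let $\Gamma\times G$ act on $E$ by
$(\gamma,g)e=\gamma eg^{-1}$. A $\Gamma\times G$-map between total spaces identifies its
source with the pullback of its target.

\begin{remark}[Local triviality is inherited]\label{rem:inherited}
For a right $G$-space $E$, the projection $E\to E/G$ is a principal $G$-bundle if and only
if $E$ is covered by $G$-invariant open sets admitting $G$-maps to $G$. This property passes
to every $G$-space with a $G$-map to $E$.
\end{remark}

For $e\in E$ the equation $\gamma e=e\rho_e(\gamma)$ defines the \emph{local representation}
$\rho_e\colon\Gamma_{p(e)}\to G$. For a subgroup $H\subseteq\Gamma$ and a continuous
homomorphism $\alpha\colon H\to G$, let $K(H,\alpha)\subseteq\Gamma\times G$ be the graph of
$\alpha$. The isotropy group of $e$ is $K(\Gamma_{p(e)},\rho_e)$. The following notions are
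those of~\cite[Sections~3 and~11]{LU}.

\begin{definition}[Families and compatibility]
A set $\calr$ of such pairs $(H,\alpha)$ is a \emph{family of local representations} if
$\calf(\calr)=\{K(H,\alpha)\mid(H,\alpha)\in\calr\}$ is closed under conjugation and finite
intersections. An \emph{$\calr$-bundle} is a bundle whose local representations lie in
$\calr$. A subgroup $H\subseteq\Gamma$ is \emph{compatible} with $\calr$ if
$(H,\beta|_H)\in\calr$ whenever $(H',\beta)\in\calr$ and $H\subseteq H'$. A $\Gamma$-space
is \emph{compatible} with $\calr$ if its isotropy groups are.
\end{definition}

The pullback of an $\calr$-bundle to a compatible space is an $\calr$-bundle. We write
$\Bundle_{\Gamma,G,\calr}(X)$ for the set of isomorphism classes of $\calr$-bundles over
$X$. We add the superscript $\num$ for numerable bundles, and omit $\calr$ if there is no
restriction on the local representations.

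The next lemma is proved in~\cite[Lemma~4.2]{LU} under the assumption that
$\Gamma\to\Gamma/H$ has local sections.

\begin{lemma}\label{lem:induction}
For any $\Gamma$-map $f\colon Y\to\Gamma/H$, the action induces a $\Gamma$-homeomorphism
$\Gamma\times_Hf^{-1}(1H)\to Y$.
\end{lemma}
\begin{proof}
The map is a continuous bijection. In compactly generated spaces,
$\Gamma\times Y\to\Gamma/H\times Y$ is an identification. So is its restriction over the
graph of $f$, which is closed and homeomorphic to $Y$. The preimage of the graph is
homeomorphic to $\Gamma\times f^{-1}(1H)$ by $(\gamma,y)\mapsto(\gamma,\gamma^{-1}y)$. Hence
the action map $\Gamma\times f^{-1}(1H)\to Y$ is an identification.
\end{proof}

\begin{definition}[Numerably proper space]\label{def:proper}
A $\Gamma$-space $X$ is \emph{numerably proper} if it has a locally finite partition of
unity by $\Gamma$-invariant functions $\mu_i$, such that each $\supp\mu_i$ lies in an
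invariant open set $U_i$ admitting a $\Gamma$-map to $\Gamma/H_i$ for a compact subgroup
$H_i$.
\end{definition}

These are the numerable spaces for the family of compact subgroups, compare~\cite{Lu}.

\begin{example}\label{exa:proper}
(i) If $\Gamma$ is compact, every $\Gamma$-space is numerably proper.

(ii) Let a locally compact group $\Gamma$ act properly, in the sense of Palais, on a
completely regular space $X$. Then sets $U_i$ as above cover $X$, see~\cite{Ab,Bi}. So $X$ is
numerably proper if $X/\Gamma$ is paracompact.

(iii) In an equivariant $CW$-complex, every orbit is an equivariant retract of an invariant
open neighbourhood. Indeed, it is a retract of an open equivariant $n$-cell, this cell is
open in the $n$-skeleton, and the $n$-skeleton is an equivariant neighbourhood retract. The
orbit space is a $CW$-complex and hence paracompact. So $\Gamma$-$CW$-complexes with compact
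isotropy groups are numerably proper.
\end{example}


\section{The Condition (L)}\label{sec:L}

A \emph{pro-Lie group} is a topological group isomorphic to a closed subgroup of a product
of finite-dimensional Lie groups.

\begin{definition}[Condition (L)]\label{def:L}
The group $G$ satisfies \emph{Condition (L)} if at least one of the following holds:
\begin{enumerate}
\item The identity component $G^0$ is a pro-Lie group;
\item The identity component $G^0$ is a Banach Lie group;
\item The compact metrizable subspaces of $G$ have bounded covering dimension.
\end{enumerate}
\end{definition}

Connected locally compact groups are pro-Lie groups by the Gleason--Yamabe
theorem~\cite[Section~4.6]{MZ}. If $G$ is closed in a product $\prod G_i$ of locally compact
groups, then $G^0$ is closed in $\prod G_i^0$, so (i) holds. Every group of finite covering
dimension satisfies (iii).

For a topological group $L$, let $PL$ be the group of paths $w\colon I\to L$ with $w(0)=1$.
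The multiplication is pointwise. The topology is the compact-open one, so the sets
$\{w\mid w(I)\subseteq U\}$, for $U$ a neighbourhood of $1$, form a neighbourhood basis of
the identity. Actions of $G$ on groups are by continuous automorphisms and are written
$(g,a)\mapsto{}^ga$. Such an action is called \emph{continuous} if it is jointly continuous.
The group $G$ acts continuously on $PG$ by conjugation.

\begin{lemma}\label{lem:L}
If $G$ satisfies Condition~(L), there is a $G$-equivariant isomorphism of topological groups
$PG\cong PL$, where $L$ is a connected pro-Lie group or a Banach Lie group with a continuous
$G$-action.
\end{lemma}
\begin{proof}
In cases (i) and (ii) take $L=G^0$.

In case (iii) let $L$ be the path component of $1$ in $G$. For an open neighbourhood $U$ of
$1$ in $G$, let $U_0$ be the path component of $1$ in $U$. The sets $U_0$ form a
neighbourhood basis of $1$ for a finer group topology on $L$. Every element of $PG$ is
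continuous for this topology, and it lies in $U$ if and only if it lies in $U_0$. So $PL=PG$
as topological groups, and $L$ is locally arcwise connected. Compact subspaces of $L$ embed
in $G$. Gleason and Palais~\cite[Section~7]{GP} proved that a locally arcwise connected group
whose compact metrizable subspaces have bounded dimension is a Lie group. Hence $L$ is a Lie
group. The end point map $PL\to L$ is continuous, open and surjective. Therefore the
conjugation action on $L$ is continuous, because the one on $PG$ is.
\end{proof}


\section{Cocycles with values in path groups}\label{sec:cocycles}

In this section and the next, $H$ is a compact group with normalized Haar measure, and $Q$ is
the total space of a numerable $H$-equivariant principal $G$-bundle. We fix
\begin{itemize}
\item a locally finite partition of unity on $Q$ by $G$-invariant functions $\lambda_i$;
\item $G$-invariant open sets $Q_i\supseteq\supp\lambda_i$ and $G$-maps
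$\tau_i\colon Q_i\to G$.
\end{itemize}
For $q\in Q_i$ put $q_i=q\tau_i(q)^{-1}$. This point depends only on the orbit $qG$.

\begin{definition}[Cocycle]
Let $G$ act on a topological group $A$. Let $M_G(A)$ be the group of maps $b\colon Q\to A$
with $b(q)={}^gb(qg)$ for all $q$ and $g$. A \emph{cocycle with values in $A$} is a map
$H\times Q\to A$, $(h,q)\mapsto c_h(q)$, such that $c_h\in M_G(A)$ for all $h$, and
\[
c_{hk}(q)=c_h(q)\,c_k(h^{-1}q).
\]
For $b\in M_G(A)$ the formula $c^b_h(q)=b(q)^{-1}c_h(q)\,b(h^{-1}q)$ defines a cocycle
$c^b$, and $(c^b)^{b'}=c^{bb'}$. We call $c$ \emph{trivial} if $c^b=1$ for some $b$.
\end{definition}

\begin{theorem}[Vanishing Theorem]\label{the:vanishing}
Let $L$ be a Banach Lie group or a connected pro-Lie group with a continuous $G$-action.
Then every cocycle with values in $PL$ is trivial.
\end{theorem}

In the rest of this section $L$ is a Banach Lie group with Lie algebra $\fl$. We write
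$C(H,-)$ for continuous maps with the compact-open topology. Let $Z\subseteq C(H,\fl)$ be the
Banach space of functions with integral zero, and define
\[
\Phi\colon L\times Z\to C(H,L),\qquad\Phi(m,\xi)(h)=m\exp\xi(h).
\]

\begin{lemma}[Centre of mass]\label{lem:centre}
There are open neighbourhoods $O\subseteq L\times Z$ of $(1,0)$ and $W\subseteq L$ of $1$
such that $\Phi$ maps $O$ homeomorphically onto $C(H,W)$. If a path in $L\times Z$ starts in
$O$ and its image under $\Phi$ stays in $C(H,W)$, then the path stays in $O$.
\end{lemma}
\begin{proof}
In exponential coordinates, $\Phi$ is given near $(1,0)$ by the Campbell--Hausdorff series
in the Banach Lie algebra $C(H,\fl)$. So it is analytic, and its derivative at the origin is
the isomorphism $\fl\times Z\to C(H,\fl)$, $(y,\xi)\mapsto y+\xi$. The sets $C(H,W)$ form a
basis of open neighbourhoods of the constant map $1$. Hence the first claim follows from the
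inverse function theorem. For a path $w$ as in the second claim, the set
\[
\{u\mid w(u)\in O\}=\{u\mid w(u)=(\Phi|_O)^{-1}\Phi(w(u))\}
\]
is non-empty, open and closed.
\end{proof}

For $f\in C(H,W)$ let $m(f)\in L$ be the first component of $(\Phi|_O)^{-1}(f)$.

\begin{proof}[Proof of Theorem~\ref{the:vanishing} for Banach Lie groups]
Write $c_h(q,t)$ for the value of the path $c_h(q)$ at $t$. For $q\in Q$ and
$0\le s\le t\le1$ define $f_{q,s,t}\in C(H,L)$ by
\[
f_{q,s,t}(h)=c_h(q,t)\,c_h(q,s)^{-1}.
\]
It depends continuously on $(q,s,t)$. Call $(q,s,t)$ \emph{small} if $f_{q,s,u}\in C(H,W)$
for all $u\in[s,t]$. By compactness of the interval this is an open condition.

\smallskip\noindent\emph{Step 1: Invariance of the centre of mass.}
Let $k\in H$, $g\in G$ and $q'=k^{-1}qg$. We claim that if $(q,s,t)$ and $(q',s,t)$ are both
small, then
\begin{equation}\label{eq:invariance}
m(f_{q,s,t})=c_k(q,t)\cdot{}^gm(f_{q',s,t})\cdot c_k(q,s)^{-1}.
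\end{equation}
The definition of a cocycle gives $c_h(q)=c_k(q)\cdot{}^gc_{k^{-1}h}(q')$. Hence for
$u\in[s,t]$
\[
f_{q,s,u}(h)=c_k(q,u)\cdot{}^gf_{q',s,u}(k^{-1}h)\cdot c_k(q,s)^{-1}.
\]
Let $(m'_u,\xi'_u)=(\Phi|_O)^{-1}(f_{q',s,u})$. Let $g_*$ be the continuous linear
automorphism of $\fl$ induced by $g$. Put
\[
m_u=c_k(q,u)\cdot{}^gm'_u\cdot c_k(q,s)^{-1},\qquad
\xi_u(h)=\Ad\bigl(c_k(q,s)\bigr)\,g_*\,\xi'_u(k^{-1}h).
\]
The invariance of the Haar measure shows $\xi_u\in Z$. The path $u\mapsto(m_u,\xi_u)$ starts
at $(1,0)$ and satisfies $\Phi(m_u,\xi_u)=f_{q,s,u}$. By Lemma~\ref{lem:centre} it stays in
$O$. So $m_t=m(f_{q,s,t})$, which is~\eqref{eq:invariance}.

\smallskip\noindent\emph{Step 2: Transport over short intervals.}
Let $\Omega$ be the open set of all $(q,s,t)$ such that $(qg,s,t)$ is small for some
$g\in G$. For such $g$ put
\[
T(q,s,t)={}^gm(f_{qg,s,t}).
\]
By~\eqref{eq:invariance} with $k=1$, this does not depend on $g$. The map
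$T\colon\Omega\to L$ is continuous, since one $g$ serves for a whole neighbourhood of
$(q,s,t)$. It satisfies $T(q,t,t)=1$ and $T(q,s,t)={}^gT(qg,s,t)$ for all $g\in G$. If
$(q,s,t)$ and $(k^{-1}q,s,t)$ lie in $\Omega$, then
\begin{equation}\label{eq:transport}
T(q,s,t)=c_k(q,t)\,T(k^{-1}q,s,t)\,c_k(q,s)^{-1}.
\end{equation}
Indeed, both sides are $G$-equivariant in $q$. So we may assume that $(q,s,t)$ is small, and
then this is~\eqref{eq:invariance}.

\smallskip\noindent\emph{Step 3: An invariant step size.}
Choose a map $\chi\colon L\to I$ with $\chi(1)=0$ and $\chi=1$ outside $W$. For $d\in I$ put
\begin{align*}
\eta(q,d)&=\sum_i\lambda_i(q)\max\bigl\{\chi(f_{q_i,s,t}(h))\bigm|h\in H,\ s,t\in I,\
0\le t-s\le d\bigr\},\\
\overline\eta(q,d)&=\max_{k\in H}\eta(kq,d).
\end{align*}
Writing $t=\min(s+rd,1)$ with $r\in I$ turns the first maximum into one over the fixed
compact space $H\times I^2$. So $\overline\eta$ is continuous. It is $H\times G$-invariant
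in $q$, non-decreasing in $d$, and zero for $d=0$. Thus the equation
$d+\overline\eta(q,d)=1$ has a unique solution $\delta(q)\in(0,1]$. The function $\delta$ is
$H\times G$-invariant. It is continuous because $d+\overline\eta(q,d)$ is strictly
increasing in $d$.

Since $\eta(q,\delta(q))<1$, there is an index $i$ with $\lambda_i(q)>0$ whose maximum is
less than $1$. Therefore $(q,s,t)\in\Omega$ whenever $0\le t-s\le\delta(q)$.

\smallskip\noindent\emph{Step 4: Conclusion.}
Given $(q,t)$, put $t_n=\min(n\delta(q),t)$ for $n\ge0$, and
\[
b(q,t)=\cdots T(q,t_2,t_3)\,T(q,t_1,t_2)\,T(q,t_0,t_1).
\]
Locally in $q$ all but finitely many factors are $1$. So $b$ is continuous and defines an
element of $M_G(PL)$. The points $q$ and $k^{-1}q$ give the same numbers $t_n$. If we
insert~\eqref{eq:transport}, the product telescopes. As $c_k(q,0)=1$, we obtain
$b(q,t)=c_k(q,t)\,b(k^{-1}q,t)$. This says $c^b=1$.
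\end{proof}


\section{The case of a pro-Lie group}\label{sec:proLie}

We filter $PL$ and trivialize a cocycle one layer at a time. The next lemma lets us lift the
trivializing maps.

\begin{lemma}\label{lem:lift}
Let $G$ act on topological groups $A$ and $B$, the action on $A$ being continuous. Let
$\pi\colon A\to PB$ be a continuous equivariant homomorphism. Suppose that $\pi$ has a
continuous section $s$ with $s(1)=1$, which need not be equivariant or multiplicative. Then
$M_G(A)\to M_G(PB)$ is surjective.
\end{lemma}
\begin{proof}
Order the indices $i$ totally. Put $u_i=\sum_{i'<i}\lambda_{i'}$ and $v_i=u_i+\lambda_i$.
Given $\beta\in M_G(PB)$, define $\beta_i\in M_G(PB)$ by
\[
\beta_i(q,t)=\beta\bigl(q,u_i(q)t\bigr)^{-1}\beta\bigl(q,v_i(q)t\bigr).
\]
Then $\beta_i(q)=1$ if $\lambda_i(q)=0$, and $\beta$ is the ordered product of the
$\beta_i$. For $q\in Q_i$ put
\[
b_i(q)={}^{\tau_i(q)^{-1}}s\bigl(\beta_i(q_i)\bigr),
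\]
and put $b_i(q)=1$ for $q\notin\supp\lambda_i$. This defines $b_i\in M_G(A)$ with
$\pi\circ b_i=\beta_i$. The ordered product of the $b_i$ is locally finite and lifts $\beta$.
\end{proof}

Now let $L$ be a connected pro-Lie group with a continuous $G$-action. Let $\caln$ be the
set of normal subgroups $N$ for which $L/N$ is a Lie group. It is a filter basis converging
to $1$, and $L\cong\lim_{N\in\caln}L/N$, see~\cite[Chapter~3]{HM}. Let $\fl_N$ be the Lie
algebra of $L/N$, and let $\widetilde L_N$ be the universal covering group of $L/N$. Then
\[
PL=\lim_NP(L/N)=\lim_NP\widetilde L_N.
\]

Let $\fr^0_N$ be the radical of $\fl_N$, and put $\fr^{n+1}_N=[\fr^n_N,\fr^n_N]$. For
$N'\subseteq N$ the surjection $\fl_{N'}\to\fl_N$ maps $\fr^n_{N'}$ onto $\fr^n_N$. Let
$R^n_N\subseteq\widetilde L_N$ be the analytic subgroup with Lie algebra $\fr^n_N$. As a
normal analytic subgroup of a simply connected Lie group, it is closed and simply
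connected~\cite[Theorem~3.18.2]{Va}. Define
\[
P_n=\lim_NPR^n_N\subseteq PL,\qquad V_n=\lim_N\fr^n_N/\fr^{n+1}_N.
\]

Let $J\subseteq\caln$ be the set of those $j$ for which $L_j:=L/j$ has trivial centre and a
non-abelian simple Lie algebra. The elements $j\supseteq N$ of $J$ correspond to the simple
factors of $\fl_N/\fr^0_N$. In particular there are finitely many of them, and
$\fl_N/\fr^0_N=\prod_{j\supseteq N}\fl_j$.

Automorphisms of $L$ permute $\caln$ and $J$, and all these constructions are natural. So $G$
preserves each $P_n$. It acts on $V_n$ by continuous linear maps, and it acts on
$\prod_{j\in J}L_j$.

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item There are continuous $G$-equivariant homomorphisms
\[
\pi\colon PL\to P\Bigl(\prod_{j\in J}L_j\Bigr),\qquad\pi_n\colon P_n\to PV_n\quad(n\ge0)
\]
with kernels $P_0$ and $P_{n+1}$ respectively. Each has a continuous section preserving the
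identity element;
\item The stabilizer $G_j$ of each $j\in J$ is open in $G$, and it acts continuously on
$L_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The projections $L\to L_j$ define $\pi$. Its kernel is $P_0$, since $R^0_N$ is the
identity component of the kernel of $\widetilde L_N\to\prod_{j\supseteq N}L_j$.

The radical of the pro-Lie algebra $\fl=\lim\fl_N$ is $\lim\fr^0_N$, and the quotient by it
is $\prod_{j\in J}\fl_j$. The Levi theorem for pro-Lie algebras~\cite[Chapter~7]{HM} says
that the projection onto the quotient by the radical has a section which is a continuous
homomorphism of Lie algebras. Each resulting map $\prod_j\fl_j\to\fl_N$ factors through a
finite subproduct by continuity. So it integrates to a homomorphism
$\prod_j\widetilde L_j\to L/N$. In the limit we get a continuous homomorphism
$\prod_j\widetilde L_j\to L$ whose composite with $L\to\prod_jL_j$ is the product of the
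covering maps. Since $P\widetilde L_j=PL_j$, it induces a section of $\pi$.

As $R^n_N$ is simply connected, the projection $\fr^n_N\to\fr^n_N/\fr^{n+1}_N$ integrates to
a homomorphism from $R^n_N$ to the vector group $\fr^n_N/\fr^{n+1}_N$. The identity
component of its kernel is $R^{n+1}_N$. Passing to path groups and to the limit gives
$\pi_n$, with kernel $P_{n+1}$.

The spaces $V_n$ and $\lim\fr^n_N$ are the duals, with the topology of pointwise
convergence, of the vector spaces
\[
\colim_N(\fr^n_N/\fr^{n+1}_N)^*\subseteq\colim_N(\fr^n_N)^*.
\]
A linear retraction for this inclusion dualizes to a continuous linear section
$r\colon V_n\to\lim\fr^n_N$. Let $\exp\colon\fl\to L$ be the limit of the exponential maps.
Then $w\mapsto\exp\circ\,r\circ w$ is a section of $\pi_n$.

(ii) Choose a neighbourhood of $1$ in $L_j$ which contains no non-trivial subgroup, closed
or not. The action is continuous at $(1,1)$. So there are a neighbourhood $U$ of $1$ in $G$
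and $N\in\caln$ such that ${}^gN$ is mapped into the chosen neighbourhood for all $g\in U$.
Then ${}^gN\subseteq j$. Thus for $g\in U$ the subgroup ${}^{g^{-1}}j$ is one of the finitely
many $j'\in J$ containing $N$.

For each such $j'\ne j$ choose $l\in j'\setminus j$. This is possible because $L_{j'}$ has no
proper non-trivial closed normal subgroup. For $g$ near $1$ we have ${}^gl\notin j$, and so
${}^{g^{-1}}j\ne j'$. Hence $G_j$ is a neighbourhood of $1$. Its action on $L_j$ is
continuous because $L\to L_j$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:vanishing} for pro-Lie groups]
Let $c$ be a cocycle with values in $PL$.

\smallskip\noindent\emph{Step 1: The semisimple layer.}
Let $c^j$ be the image of $c$ in $PL_j$. Since $G_j$ is open, there is a map $G\to G_j$ of
right $G_j$-spaces. Composing the $\tau_i$ with it shows that $Q\to Q/G_j$ is a numerable
$H$-equivariant principal $G_j$-bundle. Choose one $j$ in each $G$-orbit of $J$. By
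Section~\ref{sec:cocycles}, applied to $G_j$ and the Lie group $L_j$, there is
$\beta_j\in M_{G_j}(PL_j)$ with
\begin{equation}\label{eq:simple}
\beta_j(q)=c^j_h(q)\,\beta_j(h^{-1}q).
\end{equation}
For $j'={}^gj$, the element $g$ induces an isomorphism $L_j\to L_{j'}$. Put
$\beta_{j'}(q)={}^g\beta_j(qg)$. This does not depend on the choice of $g$, since $\beta_j$
is $G_j$-equivariant. We also have $c^{j'}_h(q)={}^gc^j_h(qg)$, so~\eqref{eq:simple} holds
for $j'$ as well. The maps $\beta_{j'}$, $j'\in J$, are the components of an element
$\beta\in M_G(P(\prod_jL_j))$ with $(\pi\circ c)^\beta=1$. By Lemmas~\ref{lem:lift}
and~\ref{lem:structure} it lifts to some $b_{-1}\in M_G(PL)$. The cocycle
$c^{(0)}=c^{b_{-1}}$ has values in $P_0$.

\smallskip\noindent\emph{Step 2: The abelian layers.}
Suppose that $c^{(n)}$ has values in $P_n$, and put $a=\pi_n\circ c^{(n)}$. Define
\[
\beta(q,t)=\int_Ha_k(q,t)\,dk\in V_n,
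\]
where the integral is taken in each finite-dimensional space $\fr^n_N/\fr^{n+1}_N$. The map
$\beta$ is continuous. It lies in $M_G(PV_n)$ because continuous linear maps commute with
the integral. Integrating the identity $a_{hk}(q)=a_h(q)+a_k(h^{-1}q)$ over $k$ gives
$\beta(q)=a_h(q)+\beta(h^{-1}q)$. Lift $\beta$ to $b_n\in M_G(P_n)$ by Lemma~\ref{lem:lift}.
Then $c^{(n+1)}=(c^{(n)})^{b_n}$ has values in $P_{n+1}$.

\smallskip\noindent\emph{Step 3: Passage to the limit.}
The image of $P_n$ in $P(L/N)$ is trivial for $n\ge\dim\fl_N$. So for each $N$ the products
$b_{-1}b_0\cdots b_n$, viewed as maps $Q\to P(L/N)$, are independent of $n$ for large $n$.
Hence they converge pointwise to a continuous map $b\colon Q\to PL=\lim P(L/N)$. As a
pointwise limit of equivariant maps, $b$ lies in $M_G(PL)$. The image of $c^b$ in each
$P(L/N)$ is trivial, so $c^b=1$.
\end{proof}


\section{Homotopy invariance}

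\begin{theorem}[Homotopy invariance]\label{the:homotopy}
Let $\Gamma$ be any topological group, let $G$ satisfy Condition~(L), and let $X$ be a
numerably proper $\Gamma$-space. Let $E\to X\times I$ be a numerable $\Gamma$-equivariant
principal $G$-bundle, with restriction $E_0$ to $X\times\{0\}$. Then there is an isomorphism
of bundles $E_0\times I\to E$ over $X\times I$ which is the identity over $X\times\{0\}$.
\end{theorem}
\begin{proof}
First suppose that $\Gamma=H$ is compact, and put $Q=E_0$. The non-equivariant homotopy
theorem for numerable bundles~\cite[Section~14.3]{tD08} gives an isomorphism of principal
$G$-bundles $\phi\colon Q\times I\to E$ with $\phi(q,0)=q$. Define $c_h(q,t)\in G$ by
\[
h\,\phi(h^{-1}q,t)=\phi(q,t)\,c_h(q,t).
\]
By local triviality this is continuous in $(h,q,t)$. We have $c_h(q,0)=1$ and
$c_h(qg,t)=g^{-1}c_h(q,t)g$. Moreover
\[
hk\,\phi(k^{-1}h^{-1}q,t)=h\,\phi(h^{-1}q,t)\,c_k(h^{-1}q,t)
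=\phi(q,t)\,c_h(q,t)\,c_k(h^{-1}q,t).
\]
So $c$ is a cocycle with values in $PG$. By Lemma~\ref{lem:L} and
Theorem~\ref{the:vanishing} there is $b\in M_G(PG)$ with $b(q)=c_h(q)b(h^{-1}q)$. The formula
$\psi(q,t)=\phi(q,t)b(q,t)$ defines an isomorphism of principal $G$-bundles with
$\psi(q,0)=q$. It is $H$-equivariant because
\[
h\,\psi(h^{-1}q,t)=\phi(q,t)\,c_h(q,t)\,b(h^{-1}q,t)=\psi(q,t).
\]

In general choose $\mu_i$, $U_i$ and $H_i$ as in Definition~\ref{def:proper}. Let
$S_i\subseteq U_i$ be the preimage of $1H_i$. The first part gives an $H_i$-equivariant
isomorphism $E_0|_{S_i}\times I\to E|_{S_i\times I}$. By Lemma~\ref{lem:induction} it induces
a $\Gamma$-equivariant isomorphism $\psi_i\colon E_0|_{U_i}\times I\to E|_{U_i\times I}$.
Define the $\Gamma\times G$-map
\[
\theta_i\colon E|_{U_i\times I}\times I\to E|_{U_i\times I},\qquad
\theta_i\bigl(\psi_i(e,s),t\bigr)=\psi_i(e,t).
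\]
Order the indices totally and put $v_i=\sum_{i'\le i}\mu_{i'}$. Given $e\in E_0$ over $x$
and $t\in I$, apply to $e$ the maps $\theta_i(-,tv_i(x))$ for all $i$ with $\mu_i(x)>0$, in
increasing order. The result is a point $\psi(e,t)$ over $(x,t)$.

Including a further index $i$ with $x\in U_i$ and $\mu_i(x)=0$ changes nothing, since at that
stage the point already lies over $(x,tv_i(x))$. So near a point $x_0$ we may use the fixed
finite set of indices with $x_0\in\supp\mu_i$. Hence $\psi$ is continuous. It is a
$\Gamma\times G$-map over $X\times I$ with $\psi(e,0)=e$, and therefore the required
isomorphism.
\end{proof}

We give $\hom(H,G)$ the topology of a subspace of $\map(H,G)$.

\begin{corollary}\label{cor:hom}
Let $H$ be compact, let $G$ satisfy Condition~(L), and let $X$ be any space. For every map
$\sigma\colon X\times I\to\hom(H,G)$ there is a map $\omega\colon X\times I\to G$ with
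$\omega(x,0)=1$ and $\sigma(x,t)=\omega(x,t)\,\sigma(x,0)\,\omega(x,t)^{-1}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{the:homotopy} to $X\times I\times G$ with the action
$h(x,t,g)=(x,t,\sigma(x,t)(h)g)$. The resulting isomorphism has the form
$(x,t,g)\mapsto(x,t,\omega(x,t)g)$, and its equivariance is the stated formula.
\end{proof}


\section{Universal bundles over proper spaces}

For a space $Y$ let $Y^{*\infty}$ be Milnor's join of countably many copies of $Y$. Its
points are the finite formal convex combinations $\sum t_ny_n$, and it carries the compactly
generated refinement of the coordinate topology. Put $EG=G^{*\infty}$. We use two standard
facts~\cite[Section~14.4]{tD08}. First, a right $G$-space is the total space of a numerable
principal $G$-bundle if and only if it admits a $G$-map to $EG$. Second, for any group acting
on $Y$, two equivariant maps into $Y^{*\infty}$ are equivariantly homotopic. For the latter
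one moves the two maps into the odd and the even coordinates respectively, and then joins
them linearly.

\begin{theorem}[Classification over numerably proper spaces]\label{the:main}
Let $\Gamma$ be any topological group and let $G$ satisfy Condition~(L).
\begin{enumerate}
\item Let $\Gamma$ and $G$ act on $\map(\Gamma,EG)$ by
$(\gamma fg)(\gamma')=f(\gamma^{-1}\gamma')g$. Then the projection
$\map(\Gamma,EG)\to\map(\Gamma,EG)/G$ is a numerable $\Gamma$-equivariant principal
$G$-bundle. For every numerably proper $\Gamma$-space $X$, pulling it back gives a bijection
\[
\bigl[X,\map(\Gamma,EG)/G\bigr]^\Gamma\xrightarrow{\ \cong\ }\Bundle^{\num}_{\Gamma,G}(X);
\]
\item For every family of local representations $\calr$ and every cardinal $\kappa$, there
is a numerable $\calr$-bundle $E_{\calr,\kappa}\to B_{\calr,\kappa}$ such that pulling it
back gives a bijection
\[
[X,B_{\calr,\kappa}]^\Gamma\xrightarrow{\ \cong\ }\Bundle^{\num}_{\Gamma,G,\calr}(X)
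\]
for every numerably proper $\Gamma$-space $X$ which is compatible with $\calr$ and has at
most $\kappa$ points.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Evaluation at $1$ is a $G$-map $\map(\Gamma,EG)\to EG$. So the projection is a numerable
bundle. For a $\Gamma\times G$-space $E$, the formula $F(e)(\gamma)=u(\gamma^{-1}e)$ gives a
bijection between $G$-maps $u\colon E\to EG$ and $\Gamma\times G$-maps
$F\colon E\to\map(\Gamma,EG)$. The same holds for homotopies. Hence the total space of every
numerable bundle has a $\Gamma\times G$-map to $\map(\Gamma,EG)$, unique up to
$\Gamma\times G$-homotopy. Dividing by $G$ defines a map
\[
d\colon\Bundle^{\num}_{\Gamma,G}(X)\to\bigl[X,\map(\Gamma,EG)/G\bigr]^\Gamma.
\]
By Theorem~\ref{the:homotopy}, pullback is well defined on $\Gamma$-homotopy classes. A
bundle is isomorphic to the pullback along the map $F/G$ obtained from it. The pullback along
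a $\Gamma$-map $f$ comes with a $\Gamma\times G$-map covering $f$, so $d$ sends it to $[f]$.
Thus the two constructions are mutually inverse.

(ii) Choose one representative of each isomorphism class of numerable $\calr$-bundles over
$\Gamma$-spaces with at most $\kappa$ points. Let $Y$ be the disjoint union of their total
spaces. Put $E_{\calr,\kappa}=Y^{*\infty}$ and $B_{\calr,\kappa}=E_{\calr,\kappa}/G$. A
$G$-map $Y\to EG$ and a bijection $\IN\times\IN\to\IN$ give $G$-maps
$Y^{*\infty}\to(EG)^{*\infty}\to EG$. So we have a numerable bundle. The isotropy groups of
$Y^{*\infty}$ are finite intersections of isotropy groups of $Y$, so it is an
$\calr$-bundle.

The total space of every numerable $\calr$-bundle over $X$ maps to $Y$, and hence to
$E_{\calr,\kappa}$. The latter map is unique up to $\Gamma\times G$-homotopy. Pullbacks to
$X$ are $\calr$-bundles by compatibility. Now conclude as in~(i).
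\end{proof}


\section{Universal bundles over equivariant $CW$-complexes}\label{sec:CW}

In this section bundles need not be numerable. Let $\calr$ be any family of local
representations. Write $\Gamma\times_\alpha G=(\Gamma\times G)/K(H,\alpha)$ and
$\hom_\calr(H,G)=\{\alpha\in\hom(H,G)\mid(H,\alpha)\in\calr\}$.

\begin{definition}[Realizable pairs]
A pair $(H,\alpha)$ is \emph{realizable} if $\Gamma\times_\alpha G\to\Gamma/H$ is a locally
trivial principal $G$-bundle. Let $\calr^{\re}$ be the set of realizable pairs in $\calr$.
\end{definition}

By Remark~\ref{rem:inherited}, conjugates and restrictions of realizable pairs are
realizable. So $\calr^{\re}$ is a family. The same remark, applied to the orbit maps
$\Gamma\times_{\rho_e}G\to E$, shows that the local representations of any bundle are
realizable. Thus $\calr$-bundles and $\calr^{\re}$-bundles are the same thing, and we have
only discarded pairs which occur in no bundle. If $\Gamma\to\Gamma/H$ has local sections,
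then every pair $(H,\alpha)$ is realizable~\cite[Lemma~5.1]{LU}.

Let $E_\calr$ be the classifying $\Gamma\times G$-$CW$-complex of the family
$\calf(\calr^{\re})$, see~\cite{Lu}. Its isotropy groups lie in this family. Every
$\Gamma\times G$-$CW$-complex with isotropy groups in the family maps to it, uniquely up to
equivariant homotopy. Put $B_\calr=E_\calr/G$. For $\calr^{\re}=\calr$ this is the space
$B(\Gamma,G,\calr)$ of~\cite{LU}.

We call an $\calr$-bundle over a space $B$ \emph{$CW$-universal} if pullback gives a
well-defined bijection $[X,B]^\Gamma\to\Bundle_{\Gamma,G,\calr}(X)$ for every
$\Gamma$-$CW$-complex $X$ compatible with $\calr$.

\begin{definition}[Lifting property]
The family $\calr$ has the \emph{lifting property} if, for every subgroup $H$ compatible
with $\calr$, every $n\ge0$ and every map $\sigma\colon D^n\to\hom_\calr(H,G)$, there is a
map $\omega\colon D^n\to G$ with $\sigma(z)=\omega(z)\,\sigma(0)\,\omega(z)^{-1}$.
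\end{definition}

Condition~(H) implies the lifting property by the proof of~\cite[Lemma~6.2]{LU}. So the next
theorem, whose proof is valid for every compactly generated group $G$, contains the
classification theorem of~\cite{LU}. Its proof follows~\cite[Sections~8, 10 and~11]{LU}.

\begin{theorem}\label{the:criterion}
Let $\Gamma$, $G$ and $\calr$ be arbitrary.
\begin{enumerate}
\item If $\calr$ has the lifting property, then $E_\calr\to B_\calr$ is a $CW$-universal
$\calr$-bundle;
\item Suppose that $\Gamma\to\Gamma/H$ has local sections for all $(H,\alpha)\in\calr$. If a
$CW$-universal $\calr$-bundle exists, then $\calr$ has the lifting property.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Each orbit in $E_\calr$ has the form $\Gamma\times_\alpha G$ with $(H,\alpha)$
realizable. By Example~\ref{exa:proper}~(iii) it is an equivariant retract of an invariant
open neighbourhood. So $E_\calr\to B_\calr$ is an $\calr$-bundle by
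Remark~\ref{rem:inherited}.

Let $H$ be compatible with $\calr$, and let $E$ be an $\calr$-bundle over
$\Gamma/H\times D^n$. Its restriction to $\{1H\}\times D^n$ is trivial as a $G$-bundle. In a
trivialization, $H$ acts by $h(z,g)=(z,\sigma(z)(h)g)$ for a map
$\sigma\colon D^n\to\hom_\calr(H,G)$. After changing the trivialization by the map $\omega$
of the lifting property, $\sigma$ is constant with some value $\alpha$.
Lemma~\ref{lem:induction} now gives an isomorphism of bundles
\begin{equation}\label{eq:cell}
E\cong(\Gamma\times_\alpha G)\times D^n,\qquad(H,\alpha)\in\calr^{\re}.
\end{equation}

Let $X$ be a compatible $\Gamma$-$CW$-complex and let $E\to X$ be an $\calr$-bundle.
Pullback along $E\to X$ preserves the pushouts attaching the cells and the colimit over the
skeleta~\cite[Appendix~A]{LU}. The pullback of $E$ to each closed cell is an $\calr$-bundle
by compatibility. So~\eqref{eq:cell} shows that $E$ is a $\Gamma\times G$-$CW$-complex with
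isotropy groups in $\calf(\calr^{\re})$. It therefore has a $\Gamma\times G$-map to
$E_\calr$, unique up to equivariant homotopy.

Next let $E$ be an $\calr$-bundle over $X\times I$. We construct an isomorphism
$E_0\times I\to E$ extending the identity of $E_0$, by induction over the skeleta of $X$.
Consider a cell $\Gamma/H\times D^n$. By~\eqref{eq:cell} the pullback of $E$ to
$\Gamma/H\times D^n\times I$ is isomorphic to $(\Gamma\times_\alpha G)\times D^n\times I$.
Restricting to $t=0$ shows the same for the pullback of $E_0\times I$, with the same
$\alpha$. In these coordinates, an isomorphism between the two over $\Gamma/H\times A$, for
$A\subseteq D^n\times I$ closed, is a map $A\to C_G(\alpha)$. The isomorphism is already given
for $A=S^{n-1}\times I\cup D^n\times\{0\}$. It extends because $A$ is a retract of
$D^n\times I$.

So pullback is well defined on $[X,B_\calr]^\Gamma$. It is bijective by the argument for
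Theorem~\ref{the:main}~(i).

(ii) Let $H$ be compatible and let $\sigma\colon D^n\to\hom_\calr(H,G)$ be a map. Let $H$ act
on $D^n\times G$ through $\sigma$ as above. Then $E_\sigma=\Gamma\times_H(D^n\times G)$ is an
$\calr$-bundle over $\Gamma/H\times D^n$ by~\cite[Lemma~5.1]{LU}. Its classifying map $f$ is
$\Gamma$-homotopic to $(\gamma H,z)\mapsto f(\gamma H,0)$. Hence $E_\sigma$ is isomorphic to
the bundle defined by the constant map with value $\sigma(0)$. Over $\{1H\}\times D^n$, an
isomorphism from that bundle to $E_\sigma$ has the form $(z,g)\mapsto(z,\omega(z)g)$. This
map $\omega$ is as required.
\end{proof}

\begin{theorem}[Classification over proper $\Gamma$-$CW$-complexes]\label{the:proper_CW}
Let $\Gamma$ be any topological group and let $G$ satisfy Condition~(L). Let $\calr$ be any
family of local representations of compact subgroups of $\Gamma$. Then $E_\calr\to B_\calr$
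is a $CW$-universal $\calr$-bundle.
\end{theorem}
\begin{proof}
Corollary~\ref{cor:hom}, applied to $(z,t)\mapsto\sigma(tz)$, gives the lifting property.
Now use Theorem~\ref{the:criterion}~(i).
\end{proof}


\section{Non-compact isotropy groups}\label{sec:noncompact}

For non-compact $H$ some condition is needed, as $\hom(\IZ,S^1)$ shows.

\begin{theorem}[Locally compact structure groups]\label{the:noncompact}
Let $\Gamma$ be any topological group, let $G$ be locally compact, and let $\calr$ be any
family of local representations. The following are equivalent:
\begin{enumerate}
\item The family $\calr$ has the lifting property;
\item For every $H$ compatible with $\calr$, the end points of each path in
$\hom_\calr(H,G)$ are conjugate by an element of $G^0$.
\end{enumerate}
If $G$ is $\sigma$-compact, one may replace $G^0$ by $G$ in~(ii).

Consequently (ii) implies that $E_\calr\to B_\calr$ is $CW$-universal. If $\Gamma\to\Gamma/H$
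has local sections for all $(H,\alpha)\in\calr$, then (ii) is also necessary for the
existence of a $CW$-universal $\calr$-bundle.
\end{theorem}

The proof rests on two lemmas, which show that discs in an orbit can be lifted even if the
orbit does not carry the quotient topology. The first adapts the classical construction of
local sections of flows by averaging, due to Whitney and Bebutov. By the dimension of the
orbit of a point $y$ under a Lie group $\Lambda$ we mean $\dim\Lambda/\Lambda_y$.

\begin{lemma}\label{lem:local_lifts}
Let a connected Lie group $\Lambda$ act continuously on a completely regular Hausdorff space
$Y$ with countably many orbits, all of the same dimension $d$. Let $\sigma\colon D^n\to Y$ be
a map and $z_0\in D^n$. Then there is a map $w$ from a neighbourhood of $z_0$ to $\Lambda$
with $\sigma(z)=w(z)\sigma(z_0)$.
\end{lemma}
\begin{proof}
Put $y=\sigma(z_0)$. Choose a smooth map $s\colon\IR^d\to\Lambda$ with $s(0)=1$ such that
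$v\mapsto s(v)\Lambda_y$ is a local diffeomorphism at $0$. Compact subsets of
$\Lambda/\Lambda_y$ embed in $Y$, and continuous functions on compact subsets of $Y$ extend
to $Y$. So there is a map $f\colon Y\to\IR^d$ which restricts to a smooth chart near the base
point of $\Lambda/\Lambda_y$.

Fix a right Haar measure on $\Lambda$. For a smooth function $\varphi\ge0$ with compact
support and integral $1$, put $F(y')=\int_\Lambda\varphi(k)f(ky')\,dk$. Then
\[
F(gy')=\int_\Lambda\varphi(kg^{-1})f(ky')\,dk.
\]
So $F(gy')$ is smooth in $g$, and both it and its derivative in $g$ are continuous in
$(g,y')$. Choose the support of $\varphi$ so close to $1$ that $v\mapsto F(s(v)y)$ has
invertible derivative at $0$, as $v\mapsto f(s(v)y)$ does.

Apply the implicit function theorem with continuous parameter $z$ to
$(v,z)\mapsto F(s(v)\sigma(z))$. We get a connected neighbourhood $V$ of $z_0$ and a map
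$v\colon V\to\IR^d$ with $v(z_0)=0$ and $F\bigl(s(v(z))\sigma(z)\bigr)=F(y)$, such that the
derivative in $v$ is invertible at all points $(v(z),z)$. Thus
$\sigma'(z)=s(v(z))\sigma(z)$ lies in the set $T$ of those $y'\in F^{-1}(F(y))$ at which the
smooth map $\Lambda/\Lambda_{y'}\to\IR^d$ induced by $F$ has rank $d$.

The set $T$ meets each orbit in a subset which is discrete for the manifold topology. Hence
$T$ is countable. A countable connected subspace of a completely regular Hausdorff space has
at most one point. So $\sigma'$ is constant with value $y$, and we can take
$w(z)=s(v(z))^{-1}$.
\end{proof}

\begin{lemma}\label{lem:transitive}
Let a $\sigma$-compact locally compact group $L$ act continuously and transitively on a
completely regular Hausdorff space $Y$. For every map $\sigma\colon D^n\to Y$ there is a map
$\omega\colon D^n\to L$ with $\sigma(z)=\omega(z)\sigma(0)$.
\end{lemma}
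\begin{proof}
We use two standard results on locally compact groups~\cite{Iw,MZ}. The group $L^0$ has a
largest compact normal subgroup $C$, which is then normal in $L$. There are also an open
subgroup $U\subseteq L$ and a compact normal subgroup $N$ of $U$ such that $U/N$ is a
connected Lie group.

After replacing $N$ by $NC$ we have $N\cap L^0=C$. So $N/C$ embeds in $L/L^0$ and is
profinite. The group $U/L^0N$ is both connected and totally disconnected, so $U=L^0N$. Thus
$\Lambda=L^0/C\cong U/N$ is a connected Lie group.

The orbit spaces $Y/C$ and $Y/N$ are completely regular Hausdorff $\Lambda$-spaces. The
second has countably many orbits, since $U$ has countable index in $L$. The fibres of the
$\Lambda$-map $Y/C\to Y/N$ are homogeneous spaces of $N/C$, and hence totally disconnected.
So the stabilizers of $Cy$ and $Ny$ in $\Lambda$ have the same identity component. The
stabilizers of the various points $Cy$ are conjugate under $L$. Hence all $\Lambda$-orbits in
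$Y/N$ have the same dimension.

Apply Lemma~\ref{lem:local_lifts} to the composite $D^n\to Y/N$. Since $D^n$ and $N$ are
compact and $L$ is transitive, there is a compact set $K\subseteq L$ with
$\sigma(D^n)\subseteq Ky$, where $y=\sigma(0)$. The continuous bijection $KL_y/L_y\to Ky$ is a
homeomorphism. Therefore $\sigma$ is continuous as a map to $L/L_y$. By a theorem of
Skljarenko~\cite[Theorem~15]{Sk}, reproved in~\cite{KM}, the projection of a locally compact
group onto its quotient by a closed subgroup is a Hurewicz fibration. As $D^n$ is
contractible, $\sigma$ lifts to $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:noncompact}]
Assume (i), and let $\sigma\colon D^1\to\hom_\calr(H,G)$ be a path with lift $\omega$. Then
$\omega(1)\omega(-1)^{-1}$ lies in $G^0$ and conjugates $\sigma(-1)$ to $\sigma(1)$.

Conversely, put $L=G^0$, or $L=G$ in the $\sigma$-compact variant. In both cases $L$ is
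$\sigma$-compact. By (ii), a map $\sigma\colon D^n\to\hom_\calr(H,G)$ has its image in one
$L$-orbit $Y$. Give $Y$ the topology of pointwise convergence. Then $Y$ is completely regular
and Hausdorff, and both $\sigma$ and the action are continuous. So Lemma~\ref{lem:transitive}
gives (i). The last two assertions follow from Theorem~\ref{the:criterion}.
\end{proof}


\section{Examples}

\subsection{The structure group}

\begin{example}[A Polish group with no classifying space]\label{exa:Polish}
Let $A\subseteq L^1([0,1],\IR)$ be the well-known closed subgroup of integer-valued
functions. It is contractible by $(a,t)\mapsto a\cdot1_{[0,t]}$. So $G=A\rtimes\{\pm1\}$ is a
Polish group with two components. In particular it is second countable and almost connected.

The path of involutions $(1_{[0,t]},-1)$ makes $I\times G\to I$ a $\IZ/2$-equivariant
principal $G$-bundle, with trivial action on the base. The conjugates of $(0,-1)$ are the
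elements $(2a,-1)$ with $a\in A$. So the restrictions to the two end points are not
isomorphic. Hence $\Bundle_{\IZ/2,G}$ has no classifying space, even on finite complexes.

The group $G$ is closed in the Banach Lie group $L^1([0,1],\IR)\rtimes\{\pm1\}$. So our
theorems do not extend to closed subgroups of Banach Lie groups. Nor do they extend to
non-closed subgroups of compact metrizable groups. Indeed, the characters
$a\mapsto\exp(ir\int_0^sa)$, for rational $r$ and rational $s\in I$, give a continuous
injective homomorphism $G\to(S^1)^{\IN}\rtimes\{\pm1\}$, and the same argument applies to its
image.
\end{example}

\begin{example}[A pair which is not realizable]
Let $\Gamma=(S^1)^{\IN}$, let $H=G=\{\pm1\}^{\IN}$, and let $\alpha$ be the identity. Then
$\Gamma\times_\alpha G=\Gamma$ is locally connected and $G$ is not. So $(H,\alpha)$ is not
realizable. Thus one has to pass from $\calr$ to $\calr^{\re}$ in the definition of
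$E_\calr$, even for compact groups.
\end{example}

\subsection{The base space}

\begin{example}[Failure of equivariant local triviality]\label{exa:padic}
Let $\Gamma=G=\IZ_p$. These groups satisfy the hypotheses of~\cite[Theorem~6.3]{LU}. Let
$\Gamma$ act trivially on $X=\IZ_p$, and on $E=X\times G$ by $\gamma(x,g)=(x,g+x\gamma)$. The
local representation over $x$ is multiplication by $x$.

A $\Gamma\times G$-map from $E|_U$ to an orbit $\Gamma\times_\alpha G$ forces all local
representations over $U$ to equal $\alpha$. So no such map exists for a non-empty open set
$U\subseteq X$. By Example~\ref{exa:proper}~(iii), $E$ is not a pullback of any of the
bundles $E_\calr\to B_\calr$. Nor is it a pullback of a join of orbits as
in~\cite[Section~I.8]{tD87}. It is classified by Theorem~\ref{the:main}.
\end{example}

\begin{proposition}[Properness is necessary]\label{pro:proper_necessary}
Let $\Gamma$ be discrete. The pullback map of Theorem~\ref{the:main}~(i) is a well-defined
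bijection for all $G$ satisfying Condition~(L) if and only if the $\Gamma$-space $X$ is
numerably proper.
\end{proposition}
\begin{proof}
One direction is Theorem~\ref{the:main}. For the other, let $V\subseteq\ell^1(\Gamma)$ be the
subspace of functions with sum zero. Let $G$ be the Banach Lie group $V\rtimes\Gamma$. Let
$\epsilon\in\ell^1(\Gamma)$ be the characteristic function of $\{1\}$. The homomorphisms
\[
\alpha_t\colon\Gamma\to G,\qquad
\alpha_t(\gamma)=\bigl(t(\gamma\epsilon-\epsilon),\gamma\bigr)
\]
make $X\times I\times G\to X\times I$ a numerable bundle, with
$\gamma(x,t,g)=(\gamma x,t,\alpha_t(\gamma)g)$. Like every numerable bundle, it is pulled back
from $\map(\Gamma,EG)/G$. So by hypothesis its two ends are isomorphic.

An isomorphism between them is a map $w\colon X\to G$ with
$w(\gamma x)\alpha_0(\gamma)=\alpha_1(\gamma)w(x)$. The $V$-component $v$ of $w$ satisfies
$v(\gamma x)=\gamma\epsilon-\epsilon+\gamma v(x)$. Hence $x\mapsto v(x)+\epsilon$ is a
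$\Gamma$-map $X\to\ell^1(\Gamma)\setminus\{0\}$.

It remains to show that the target is numerably proper, since this property pulls back along
$\Gamma$-maps. For $f\ne0$, only finitely many $\gamma$ satisfy $\|\gamma f-f\|<\|f\|$. So
$\Gamma_f$ is finite, and the union of the translates of a small open ball around $f$ maps
equivariantly to $\Gamma/\Gamma_f$. The action is isometric with closed orbits, so the orbit
space is metrizable. This provides the partition of unity.
\end{proof}


\begin{thebibliography}{99}

\bibitem{Ab} H.~Abels, \emph{A universal proper $G$-space}, Math. Z. \textbf{159} (1978),
143--158.

\bibitem{Bi} H.~Biller, \emph{Characterizations of proper actions}, Math. Proc. Cambridge
Philos. Soc. \textbf{136} (2004), 429--439.

\bibitem{tD87} T.~tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\bibitem{tD08} T.~tom Dieck, \emph{Algebraic topology}, European Mathematical Society, 2008.

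\bibitem{EU} J.~Espinoza and B.~Uribe, \emph{Topological properties of spaces of projective
unitary representations}, arXiv:1511.06785.

\bibitem{GP} A.~M.~Gleason and R.~S.~Palais, \emph{On a class of transformation groups},
Amer. J. Math. \textbf{79} (1957), 631--648.

\bibitem{GK} K.~Grove and H.~Karcher, \emph{How to conjugate $C^1$-close group actions},
Math. Z. \textbf{132} (1973), 11--20.

\bibitem{GKR} K.~Grove, H.~Karcher and E.~A.~Ruh, \emph{Jacobi fields and Finsler metrics on
compact Lie groups with an application to differentiable pinching problems}, Math. Ann.
\textbf{211} (1974), 7--21.

\bibitem{GMM} B.~J.~Guillou, J.~P.~May and M.~Merling, \emph{Categorical models for
equivariant classifying spaces}, Algebr. Geom. Topol. \textbf{17} (2017), 2565--2602.

\bibitem{HM} K.~H.~Hofmann and S.~A.~Morris, \emph{The Lie theory of connected pro-Lie
groups}, European Mathematical Society, 2007.

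\bibitem{Iw} K.~Iwasawa, \emph{On some types of topological groups}, Ann. of Math.
\textbf{50} (1949), 507--558.

\bibitem{KM} L.~Kramer and R.~Murat Garc\'ia, \emph{Fibrations and coset spaces for locally
compact groups}, Transform. Groups (2025), arXiv:2408.03843.

\bibitem{La} R.~K.~Lashof, \emph{Equivariant bundles}, Illinois J. Math. \textbf{26} (1982),
257--271.

\bibitem{LM} R.~K.~Lashof and J.~P.~May, \emph{Generalized equivariant bundles}, Bull. Soc.
Math. Belg. S\'er. A \textbf{38} (1986), 265--271.

\bibitem{LW} D.~H.~Lee and T.~S.~Wu, \emph{On conjugacy of homomorphisms of topological
groups II}, Illinois J. Math. \textbf{14} (1970), 409--413.

\bibitem{Lu} W.~L\"uck, \emph{Survey on classifying spaces for families of subgroups}, in:
Infinite groups: geometric, combinatorial and dynamical aspects, Progr. Math. \textbf{248},
Birkh\"auser, 2005, 269--322.

\bibitem{LU} W.~L\"uck and B.~Uribe, \emph{Equivariant principal bundles and their
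classifying spaces}, Algebr. Geom. Topol. \textbf{14} (2014), 1925--1995, arXiv:1304.4862.

\bibitem{May} J.~P.~May, \emph{Some remarks on equivariant bundles and classifying spaces},
Ast\'erisque \textbf{191} (1990), 239--253.

\bibitem{MZ} D.~Montgomery and L.~Zippin, \emph{Topological transformation groups},
Interscience, 1955.

\bibitem{MS} M.~Murayama and K.~Shimakawa, \emph{Universal equivariant bundles}, Proc. Amer.
Math. Soc. \textbf{123} (1995), 1289--1295.

\bibitem{SS} H.~Sati and U.~Schreiber, \emph{Equivariant principal $\infty$-bundles},
arXiv:2112.13654.

\bibitem{Sk} E.~G.~Skljarenko, \emph{On the topological structure of locally bicompact
groups and their quotient spaces}, Mat. Sb. \textbf{60} (1963), 63--88.

\bibitem{Va} V.~S.~Varadarajan, \emph{Lie groups, Lie algebras, and their representations},
Springer, 1984.

\end{thebibliography}

\end{document}
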